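\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}

\title{Chern classes and optimal denominators for zero-cycles on an abelian variety}
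\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract:} Let $A$ be an abelian variety of dimension $g$ over a field $k$. Gazaki constructed a filtration $F^r$ of $CH_0(A)$ and identified $F^r/F^{r+1}$ with a symmetric Somekawa $K$-group after inverting $r!$. We refine her theorem using symbols whose entries may be permuted by the Galois group. These symbols generate the graded quotients of a subfiltration integrally, and a theory of Chern classes shows that the kernel is killed by $(r-1)!$. No denominator is needed for Jacobians of pointed curves, or for the Albanese kernel of an abelian surface. For Gazaki's own groups we determine the optimal coefficient rings: her isomorphism holds over $\Z[1/\min(r,g+1)!]$, and her filtration terminates over $\Z[1/g!]$. Integrally it need not be separated, even for abelian surfaces over $\Q$.
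\end{small}

\section{Introduction}

Somekawa \cite{Som} attached to an abelian variety $A$ over a field $k$ groups $K_r(k;A)$, generated by symbols $\{a_1,\dots,a_r\}_{L/k}$ with $L/k$ finite and $a_i\in A(L)$. Let $S_r(k;A)$ be the quotient in which the symbols are symmetric. Gazaki \cite{G1} constructed homomorphisms
\[
\Phi_r:CH_0(A)\to S_r(k;A),\qquad [a]\mapsto\{a,\dots,a\}_{k(a)/k},
\]
with $\Phi_0=\deg$, and put $F^r=\bigcap_{j<r}\ker\Phi_j$. Her main theorem \cite[Theorem 3.8]{G1} says that $F^2$ is the Albanese kernel, and that the injection
\begin{equation}\label{gaz}
\Phi_r:F^r/F^{r+1}\hookrightarrow S_r(k;A)
\end{equation}
is bijective after inverting $r!$.

The filtration $F^r$ contains the Pontryagin filtration $G^r$ of Bloch \cite{Bl} and Beauville \cite{Beau}, and agrees with it rationally. Thus $F^{g+1}\otimes\Q=0$ for $g=\dim A$. Less is known about torsion. Gazaki expected $F^r$ to stabilize after inverting $(2g)!$ \cite[Remark 4.6]{G1}, and later suggested that $F^r=G^r$ might hold integrally \cite[Introduction]{G2}. Kakinoki \cite{Kak}, who extended \eqref{gaz} to higher Chow groups with the same denominator, asked whether $F^r=0$ for large $r$. Fourier theory on Chow groups is available, under mild hypotheses, after inverting $(2g+1)!$ \cite{H}.

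In this paper we give an integral refinement of \eqref{gaz}, determine which primes have to be inverted in \eqref{gaz} itself, and answer these questions.

\subsection{Main Results}
An effective zero-cycle of degree $r$ on $A_L$ is an unordered $r$-tuple of geometric points, which need not be individually defined over $L$. In Section 3 we define a group $U_r(k;A)$ generated by such unordered symbols, subject to linearity and Weil reciprocity. We also define a filtration $\Gamma^r$ of $CH_0(A)$. It is generated by the traces of the Pontryagin products
\[
([a_1]-[0])\cdots([a_n]-[0]),\qquad n\ge r,
\]
where only the cycle $[a_1]+\dots+[a_n]$ is required to be defined over $L$.

\begin{thm}\label{A}
Let $A$ be an abelian variety of dimension $g\ge1$ over any field $k$. Then $G^r\subset\Gamma^r\subset F^r$, with $\Gamma^r=F^r$ for $r\le2$, and there are canonical surjections
\[
\Theta_r:U_r(k;A)\twoheadrightarrow\Gamma^r/\Gamma^{r+1}
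\]
with the following properties.
\begin{enumerate}
\item For $r\ge1$ there is a homomorphism $c_r:\Gamma^r/\Gamma^{r+1}\to U_r(k;A)$ such that $c_r\Theta_r=(-1)^{r-1}(r-1)!$. Hence $\Theta_r$ is bijective after inverting $(r-1)!$.
\item The group $\Gamma^{g+1}$ is killed by $(g-1)!$.
\item If $A$ is a product of Jacobians of pointed curves, then every $\Theta_r$ is bijective, $\Gamma^{g+1}=0$, and $CH_0(A)\simeq\bigoplus_{r=0}^gU_r(k;A)$.
\item After inverting $r!$ we have $U_r(k;A)\simeq S_r(k;A)$, $\Gamma^r=F^r$ and $\Gamma^{r+1}=F^{r+1}$, and $\frac1{r!}\Theta_r$ is inverse to \eqref{gaz}.
\end{enumerate}
\end{thm}

For the original groups we obtain denominators which are bounded independently of $r$.

\begin{thm}\label{B}
Let $A$ be an abelian variety of dimension $g\ge1$ over any field $k$.
\begin{enumerate}
\item For $r>g$ the group $S_r(k;A)$ is killed by $(g+1)!\,(g-1)!$, and by $(g+1)!$ if $A$ is a product of Jacobians of pointed curves. Hence \eqref{gaz} is bijective after inverting $\min(r,g+1)!$.
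\item We have $F^{g+1}\otimes\Z[\frac1{g!}]=0$, and $\Phi_0,\dots,\Phi_g$ induce an isomorphism
\[
CH_0(A)\otimes\Z[\tfrac1{g!}]\simeq\bigoplus_{r=0}^gS_r(k;A)\otimes\Z[\tfrac1{g!}].
\]
\end{enumerate}
\end{thm}

No prime can be omitted from the rings $\Z[1/(r-1)!]$, $\Z[1/\min(r,g+1)!]$ and $\Z[1/g!]$ in these statements.

\begin{thm}\label{Sharp}
Let $r,g\ge1$ and let $p$ be a prime.
\begin{enumerate}
\item If $p\le r-1$, then over every finite extension of any $\Q_\ell$ there is an abelian variety for which $\ker\Theta_r$ has an element of order $p$.
\item If $p\le\min(r,g+1)$, then over every global or nonarchimedean local field there is an abelian variety of dimension $g$ for which the cokernel of \eqref{gaz} surjects onto $\Z/p$.
\item Over a suitable field there is a pointed curve of genus $g$ for whose Jacobian the cokernel of \eqref{gaz} has exponent exactly $\min(r,g+1)!$.
\item Over a suitable field there is an abelian variety of dimension $g$ for which $\bigcap_nF^n$ has an element of order $g!$. If $g\ge2$, then over every global or nonarchimedean local field there is one with $\bigcap_nF^n\ne0$.
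\end{enumerate}
\end{thm}

Thus Kakinoki's question has a negative answer, and $F^3\neq G^3=0$ for some abelian surfaces over $\Q$. We also obtain the best bound for the exponent of the cokernel of \eqref{gaz} when $r\le g+1$, when $g\le2$, and for Jacobians of pointed curves. In the remaining cases we determine its prime factors, but we do not decide whether the factor $(g-1)!$ in Theorem \ref{B}(1) is needed. Likewise, Theorem \ref{Sharp}(1) concerns the primes dividing $(r-1)!$ and not their multiplicities, and its examples have large dimension.

\subsection{Corollaries}
Parts (1) and (2) of Theorem \ref{A} involve no denominator when $r=g=2$. This gives generators and relations for the Albanese kernel.

\begin{cor}
For every abelian surface $A$ over a field $k$ there is an exact sequence
\[
0\to U_2(k;A)\to CH_0(A)\to\Z\oplus A(k)\to0.
\]
\end{cor}

Theorem \ref{B}(2) and the divisibility results of \cite[Corollary 6.3]{G1}, which rest on work of Raskind and Spiess \cite{RS}, give the following.

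\begin{cor}
If $k$ is a $p$-adic field and $A$ has split semi-ordinary reduction, then $F^3\otimes\Z[\frac1{g!}]$ is divisible.
\end{cor}

Several ideas come from earlier work. Theorem \ref{A}(1) is modelled on Grothendieck's relation between Chern classes and graded $K$-theory, with $\Phi_r$ in the role of a power sum. Its analogue for abstract groups is the comparison of symmetric powers with augmentation quotients \cite{Pas}. The calculus of traces and norms is in the spirit of Tambara \cite{Tam}. Part (2) carries out Beauville's Fourier argument in $K$-theory. Part (3) uses symmetric powers of curves, whose integral Chow groups were related to those of the Jacobian by Moonen and Polishchuk \cite{MP}. Our contribution there is a presentation intrinsic to $A$, like the one in \cite{RS} for products of curves.

\subsection{Notation}
Finite extensions of $k$ are taken inside an algebraic closure $\kb$. A pointed curve is smooth, projective and geometrically connected, with a rational point. We regard $Z_0(A)$ as a subring of the group ring $\Z[A(\kb)]$, so that $[0]=1$, and write $s:\Z[A(\kb)]\to A(\kb)$ for summation. For an element $y$ fixed by $\Aut(\kb/L)$ we put
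\[
\Tr_{L/k}y=\sum_\sigma\sigma y,\qquad N_{L/k}y=\prod_\sigma\sigma y,
\]
where each $k$-embedding $\sigma:L\to\kb$ is repeated as many times as the inseparable degree of $L/k$. On zero-cycles, $\Tr_{L/k}$ is the push-forward.

\section{Review of Definitions}

\subsection{Somekawa's groups}
The symbols in $K_r(k;A)$ are multilinear. They satisfy the projection formula in each entry,
\[
\{\Tr_{E/L}a_1,a_2,\dots,a_r\}_{L/k}=\{a_1,a_2,\dots,a_r\}_{E/k},
\]
and Weil reciprocity,
\[
\sum_v\ord_v(f)\{x_1(v),\dots,x_r(v)\}_{k(v)/k}=0.
\]
Here $v$ runs over the places of a function field $K/k$ in one variable, $f\in K^\times$, and $x_i\in A(K)$. The group $G^r$ is generated by the cycles $z=\Tr_{L/k}\prod_{i=1}^r([a_i]-1)$ with $a_i\in A(L)$. By \cite[Propositions 3.3 and 3.4]{G1},
\begin{equation}\label{rfac}
z\in F^r\quad\text{and}\quad\Phi_r(z)=r!\,\{a_1,\dots,a_r\}_{L/k}.
\end{equation}
All these constructions are functorial for homomorphisms of abelian varieties.

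Let $\kappa:Z_0(A^r)\to S_r(k;A)$ send a closed point $x=(a_1,\dots,a_r)$ to $\{a_1,\dots,a_r\}_{k(x)/k}$.

\begin{lem}\label{kappa}
For $m_1,\dots,m_r\in Z_0(A_L)$ we have
\[
\kappa\bigl(\Tr_{L/k}(m_1\times\dots\times m_r)\bigr)=\{s(m_1),\dots,s(m_r)\}_{L/k}.
\]
\end{lem}
\begin{proof}
If each $m_i$ is an $L$-point, this follows from the projection formula. Otherwise write one of the other $m_i$ as a combination of cycles $\Tr_{E/L}[a]$, move $\Tr_{E/L}$ outside the product, and use the projection formula and induction on the number of such $m_i$.
\end{proof}

\subsection{The Grothendieck group}\label{K}
Let $X$ be a smooth projective geometrically connected variety of dimension $g\ge1$, with Grothendieck group $K(X)$. We use the following standard facts.
\begin{enumerate}
\item[(K1)] The kernel of $CH_0(X)\to K(X)$ is killed by $(g-1)!$ \cite[Example 15.3.6]{Ful}.
\item[(K2)] The $\gamma$-filtration $\Fil^i$ is multiplicative, $\Fil^{g+1}=0$, and $\Fil^2$ consists of the classes of rank zero and trivial determinant. For a bundle $V$ of rank $n$, the class $\sum_j(-1)^{n-j}[\bigwedge^jV]=\gamma^n([V]-n)$ lies in $\Fil^n$. The Adams operation $\psi^n$ acts on $\Fil^i/\Fil^{i+1}$ by $n^i$ \cite[Chapters III and V]{FL}.
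\item[(K3)] After inverting $n$, the operation $\psi^n$ commutes with the push-forward $\Tr_{L/k}:K(X_L)\to K(X)$. This is the Adams--Riemann--Roch theorem \cite[V, Theorem 7.6]{FL} for $X_L\to X$, a projective local complete intersection morphism whose virtual tangent bundle is zero.
\end{enumerate}
For $a\in A(L)$ let $P_a$ be the corresponding line bundle on the dual variety $\widehat A_L$. The Fourier--Mukai functor is an equivalence \cite{Muk} and sends $\cO_a$ to $P_a$. By (K1) it induces a map
\[
\cF:CH_0(A)\to K(\widehat A),\qquad\Tr_{L/k}[a]\mapsto\Tr_{L/k}[P_a],
\]
whose kernel is killed by $(g-1)!$.

\section{The Canonical Maps}

\subsection{Unordered symbols}
Let $M$ be the group $A(\kb)$, the group of zero-cycles of degree zero on $A_{\kb}$, or the monoid of effective zero-cycles on $Y_{\kb}$ for a $k$-scheme $Y$ of finite type. Call an element of the monoid ring $\Z[M]$ \emph{$L$-rational} if it is an integral combination of elements $\Tr_{E/L}[m]$ with $m$ defined over $E$. Over a perfect field this just means Galois invariance, and the next lemma is then obvious.

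\begin{lem}\label{norm}
The $L$-rational elements form a subring, which increases with $L$. For $L\supset k'\supset k$, both $\Tr_{L/k'}$ and $N_{L/k'}$ take $L$-rational elements to $k'$-rational elements.
\end{lem}
\begin{proof}
Everything except the claim about norms follows from the base change and projection formulas for traces. For norms we may assume that $L/k'$ is separable of degree $n$, or purely inseparable of prime degree $p$.

Call $\pm q[m]$ \emph{elementary over $L$} if $m$ is defined over a purely inseparable extension $E/L$ of degree dividing $q$. Such elements are stable under products and extension of $L$. We check that their norms are elementary over $k'$. In the separable case, the conjugates of $E$ generate over the separable closure $k'_s$ a field of degree dividing $q^n$. This field is normal over $k'$, so it equals $Fk'_s$ with $F/k'$ purely inseparable of the same degree. Then $E\subset FL$, and $N_{L/k'}(q[m])=q^nN_{FL/F}[m]$ is elementary. In the inseparable case the norm is $q^p[m]^p$. If $E=L$, then $[m]^p$ is defined over $k'$. Otherwise $[E:k']$ divides $q^p$.

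A general $L$-rational element is a sum $y=\sum_{i\in I}y_i$, indexed equivariantly by a finite Galois set over $L$, with $y_i$ elementary over the separable field of definition of $i$. In the separable case multiply out $\prod_\sigma\sigma y$. The terms are indexed by a Galois set over $k'$. Each term is a product of norms of elementary elements down to the field of definition of its index, so the sum is $k'$-rational. In the inseparable case the multinomial expansion gives $y^p=\sum_iy_i^p+py'$, where $y'$ is $L$-rational for the same reason. The $y_i^p$ are norms of elementary elements, and $py'=\Tr_{L/k'}y'$.
\end{proof}

The monoid ring of effective zero-cycles on $Y_{\kb}$ is the polynomial ring $R^Y=\Z[X_y:y\in Y(\kb)]$. Write $X_D$ for the monomial attached to a cycle $D$. Put $R=R^{A\setminus\{0\}}$, with the convention $X_0=0$. Let $R(L)=\bigoplus_rR_r(L)$ be the graded subring of $L$-rational elements. Through $X_a\mapsto[a]-[0]$ we identify the linear forms $R_1$ with the zero-cycles of degree zero. Thus $s(X_a)=a$.

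A \emph{substitution} is a Galois equivariant ring homomorphism $u:R^Y\to\Z[M]$ such that each $u(X_y)$ is $k(y)$-rational. Substitutions preserve $L$-rationality by Lemma \ref{norm}, since $X_D$ is a product of norms of variables. The basic example is
\[
w:R\to\Z[A(\kb)],\qquad X_a\mapsto[a]-1,
\]
which maps $R(k)$ to $Z_0(A)$.

Let $K/k$ be a function field in one variable, and form $R(K)$ using $A_K$. A place $v$ of $K/k$, extended to $\overline K$, specializes the variables and gives a ring homomorphism $\xi\mapsto\xi(v)$. On generators it is
\[
(\Tr_{K'/K}X_D)(v)=\sum_{v'\mid v}e(v'/v)\Tr_{k(v')/k(v)}X_{D(v')},
\]
where $D(v')$ is the specialized cycle. So it maps $R(K)$ to $R(k(v))$, independently of the extension of $v$.

\begin{defn}
The group $U_r(k;A)$ is the quotient of $R_r(k)$ by the following elements.
\begin{enumerate}
\item[(U1)] $u(\xi)-u'(\xi)$, where $Y$ is a finite $k$-scheme, $\xi\in R^Y$ is $k$-rational and homogeneous of degree $r$, and $u,u':R^Y\to R$ are substitutions by linear forms with $s(u(X_y))=s(u'(X_y))$ for all $y$.
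\item[(U2)] $\sum_v\ord_v(f)\Tr_{k(v)/k}\xi(v)$, where $f\in K^\times$ and $\xi\in R_r(K)$.
\end{enumerate}
We write $W\subset R(k)$ for the graded subgroup generated by the elements (U2) of all degrees. We let $\Gamma^r$ be the image of $w(R_{\ge r}(k))$ in $CH_0(A)$.
\end{defn}

Clearly $U_0(k;A)=\Z$, $G^r\subset\Gamma^r$, $\Gamma^0=F^0$ and $\Gamma^1=F^1$.

\begin{prop}
The map $w$ induces a surjection $\Theta_r:U_r(k;A)\to\Gamma^r/\Gamma^{r+1}$.
\end{prop}
\begin{proof}
Since $w$ commutes with specialization, it sends (U2) to $\sum_v\ord_v(f)\Tr_{k(v)/k}z(v)$ with $z=w\xi\in Z_0(A_K)$. This is a combination of push-forwards of the divisor of $f$ from the curves corresponding to the closed points of $z$. So $w(W)$ vanishes in $CH_0(A)$.

For (U1) it suffices to treat $u'(X_y)=X_{s(u(X_y))}$. Write $u(X_y)=\sum n_aX_a$ and set
\[
\widetilde u(X_y)=\prod_{n_a>0}(1+X_a)^{n_a}\prod_{n_a<0}(1-X_a-X_aX_{-a})^{-n_a}-1.
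\]
This is a substitution by Lemma \ref{norm}. Its linear part is $u$, so $\widetilde u(\xi)-u(\xi)\in R_{\ge r+1}(k)$. As $w(1-X_a-X_aX_{-a})=[-a]$, we also have $w\widetilde u=wu'$. Hence $wu'(\xi)-wu(\xi)\in\Gamma^{r+1}$. Surjectivity holds by definition.
\end{proof}

\subsection{Chern classes}
For $z=\sum n_a[a]\in Z_0(A_L)$ define the power series
\[
c(z)=\prod_a(1+X_a)^{n_a}=\sum_{r\ge0}c_r(z).
\]
It is a product of norms and their inverses, so $c_r(z)\in R_r(L)$.

\begin{lem}\label{chern}
If $z-z'$ is rationally equivalent on $A_L$ to a multiple of $[0]$, then $\Tr_{L/k}(c_r(z)-c_r(z'))\in W$ for all $r$.
\end{lem}
\begin{proof}
Since $X_0=0$, we may assume that $z$ and $z'$ are rationally equivalent. They are then the specializations at $0$ and $\infty$ of a zero-cycle $y$ on $A_{L(t)}$. Apply (U2) with $K=L(t)$, $f=t$ and $\xi=c_r(y)$.
\end{proof}

We obtain maps of sets $c_r:CH_0(A)\to U_r(k;A)$. To evaluate them, let $r\ge1$ and let $\xi\in R_{\ge r}(k)$ have component $\xi_r$ in degree $r$. Write $\langle m\rangle$ for the basis elements of the group ring $\Z[R_1]$. The substitution $X_a\mapsto\langle X_a\rangle-1$ takes $\xi$ to an element $\sum_in_i\Tr_{L_i/k}\langle m_i\rangle$ with $m_i\in R_1(L_i)$. Then
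\begin{equation}\label{moments}
w\xi=\sum_in_i\Tr_{L_i/k}[s(m_i)],\qquad
\sum_in_i\Tr_{L_i/k}m_i^{\otimes j}=
\begin{cases}0&j<r,\\ \operatorname{sym}(\xi_r)&j=r,\end{cases}
\end{equation}
where $\operatorname{sym}$ sends a monomial to the sum of its $r!$ orderings. The second formula is linear in $\xi$ and can be checked over $\kb$ on a monomial $X_{a_1}\cdots X_{a_n}$. By inclusion and exclusion, its left side is then the sum of $X_{a_{f(1)}}\otimes\dots\otimes X_{a_{f(j)}}$ over the surjections $f:\{1,\dots,j\}\to\{1,\dots,n\}$.

\begin{prop}\label{RR}
For $\xi\in R_{\ge r}(k)$ we have $c_r(w\xi)=(-1)^{r-1}(r-1)!\,\xi_r$ in $U_r(k;A)$.
\end{prop}
\begin{proof}
Let $Y=\coprod_i\Spec L_i$, with tautological points $y_i\in Y(L_i)$. Put
\[
\zeta=\prod_iN_{L_i/k}(1+X_{y_i})^{n_i},\qquad u(X_{y_i})=X_{s(m_i)},\qquad u'(X_{y_i})=m_i.
\]
Then $u(\zeta)=c(w\xi)$. By (U1), $c_r(w\xi)$ is therefore represented by the component of degree $r$ of $u'(\zeta)$. The ring $R$ is torsion free, so we may compute this component with rational coefficients. By \eqref{moments},
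\[
\log u'(\zeta)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\sum_in_i\Tr_{L_i/k}m_i^j
=(-1)^{r-1}(r-1)!\,\xi_r+\text{terms of higher degree}.\qedhere
\]
\end{proof}

It follows that $c_r$ is additive on $\Gamma^r$ and vanishes on $\Gamma^{r+1}$. This proves Theorem \ref{A}(1). The next proposition gives the assertions about $F^r$ in Theorem \ref{A}, including part (4).

\begin{prop}
We have $\Gamma^r\subset F^r$. There is a homomorphism
\[
\iota:S_r(k;A)\to U_r(k;A),\qquad\{a_1,\dots,a_r\}_{L/k}\mapsto\Tr_{L/k}(X_{a_1}\cdots X_{a_r}),
\]
whose composites with $\Phi_r\Theta_r$ in both orders equal $r!$. Moreover $\Gamma^{r+1}=F^{r+1}$ after inverting $r!$.
\end{prop}
\begin{proof}
By Lemma \ref{kappa}, $\Phi_j(w\xi)=\kappa(\sum_in_i\Tr_{L_i/k}m_i^{\otimes j})$. This vanishes for $j<r$ by \eqref{moments}, so $\Gamma^r\subset F^r$.

Apply (U1) with $Y$ a union of $r$ copies of $\Spec L$. It shows that, for $m_1,\dots,m_r\in R_1(L)$, the class of $\Tr_{L/k}(m_1\cdots m_r)$ depends only on the points $s(m_i)$. This gives multilinearity and the projection formula for $\iota$. Weil reciprocity is a case of (U2). Now $\Phi_r\Theta_r\iota=r!$ by \eqref{rfac}, while \eqref{moments} gives
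\[
\iota\Phi_r(w\xi)=\sum_in_i\Tr_{L_i/k}m_i^r=r!\,\xi_r.
\]
After inverting $r!$, the map $\Phi_r$ is thus injective on $\Gamma^r/\Gamma^{r+1}$. By induction we also have $\Gamma^r=F^r$ there, and hence $\Gamma^{r+1}=F^{r+1}$.
\end{proof}

\section{Finiteness of the Filtrations}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $D$ be an effective zero-cycle on $A_L$ with geometric points $a_1,\dots,a_n$, where $n>g$. Let $V$ be the Fourier--Mukai transform of a sheaf of finite length with cycle $D$. It is a bundle of rank $n$, and over $\kb$ it is an iterated extension of the $P_{a_i}$. So over $\kb$ the bundle $\bigwedge^jV$ is an iterated extension of the $P_{a_I}$, where $|I|=j$ and $a_I=\sum_{i\in I}a_i$. Its inverse transform is therefore a sheaf of finite length on $A_L$ with cycle $\sum_{|I|=j}[a_I]$, as can be checked over $\kb$. By (K2),
\[
\cF(wX_D)=\sum_j(-1)^{n-j}[\textstyle\bigwedge^jV]\in\Fil^nK(\widehat A_L)=0.
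\]
Hence $(g-1)!$ kills $wX_D$ in $CH_0(A_L)$. The traces of these cycles generate $\Gamma^{g+1}$.
\end{proof}

\subsection{Jacobians}
\begin{proof}[Proof of Theorem \ref{A}(3)]
Let $A$ be the product of the Jacobians of pointed curves $(C_i,o_i)$. Put $C=\coprod C_i$, and let $j:C\to A$ be the Abel--Jacobi map with $j(o_i)=0$. For an effective divisor $E$ on $C_L$ put $\sigma(E)=s(j_*E)$ and $e(E)=c(j_*E)\in R(L)$. Then $w(e(E))=[\sigma(E)]$. If $\sigma(E)=\sigma(E')$, then $E-E'$ is linearly equivalent to a combination of the $o_i$. So Lemma \ref{chern} gives
\begin{equation}\label{indep}
\Tr_{L/k}e(E)\equiv\Tr_{L/k}e(E')\pmod W\qquad\text{whenever }\sigma(E)=\sigma(E').
\end{equation}

By Riemann--Roch, each $a\in A(\kb)$ equals $\sigma(E_a)$ for an effective divisor $E_a$ of degree $g$ defined over $k(a)$. Choose these divisors equivariantly. The linear map $\lambda:[a]\mapsto e(E_a)$ sends $Z_0(A)$ to $R_{\le g}(k)$.

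Rational equivalence is generated by the cycles $\sum_v\ord_v(f)\Tr_{k(v)/k}[x(v)]$ with $x\in A(K)$. Choose an effective divisor $E$ on $C_K$ with $\sigma(E)=x$. By \eqref{indep}, the image of such a cycle under $\lambda$ is congruent modulo $W$ to $\sum_v\ord_v(f)\Tr_{k(v)/k}e(E)(v)$, which lies in $W$. Thus $\lambda$ induces a homomorphism
\[
\overline\lambda:CH_0(A)\to\bigoplus_{r=0}^gU_r(k;A).
\]

Let $h:R\to R$ be the substitution $X_a\mapsto e(E_a)-1$, so that $wh=w$. We claim that
\begin{equation}\label{h}
h(\xi)\equiv\lambda(w\xi)\pmod W\qquad\text{for all }\xi\in R(k).
\end{equation}
For $D$ effective, $c(D)$ equals $X_D$ plus terms of lower degree. Hence $R(k)$ is spanned by the elements $\Tr_{L/k}c(D)$. For $D=\sum[a_i]$, the two sides of \eqref{h} on such an element are the traces of $e(\sum E_{a_i})$ and $e(E_{s(D)})$. So the claim follows from \eqref{indep}.

Now let $\xi\in R_r(k)$. Then $h(\xi)\in R_{\ge r}(k)$, and by (U1) its component of degree $r$ equals $\xi$ in $U_r(k;A)$. If $r>g$, the two sides of \eqref{h} lie in disjoint ranges of degrees. Since $W$ is graded, we get $h(\xi)\in W$. Thus $\xi=0$ in $U_r(k;A)$, and $w\xi=wh(\xi)=0$ in $CH_0(A)$. This proves that $U_r(k;A)=0$ for $r>g$ and that $\Gamma^{g+1}=0$. For $r\le g$, the congruence \eqref{h} shows that $\overline\lambda$ maps $\Gamma^r$ into $\bigoplus_{n\ge r}U_n(k;A)$ and induces a left inverse of the surjection $\Theta_r$. Hence every $\Theta_r$ is bijective, and so is $\overline\lambda$.
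\end{proof}

\subsection{Gazaki's filtration}
\begin{proof}[Proof of Theorem \ref{B}]
(1) Suppose that $m$ kills $G^{g+1}CH_0(A_L)$. By \eqref{rfac}, $m(g+1)!$ kills every symbol $\{a_1,\dots,a_{g+1}\}_{L/L}$. Appending fixed points of $A(L)$ to a symbol respects the defining relations, and so does the trace to $k$. Hence $m(g+1)!$ kills $\{a_1,\dots,a_r\}_{L/k}$ for all $r>g$. By Theorem \ref{A} we can take $m=(g-1)!$ in general, and $m=1$ for products of Jacobians of pointed curves. For $r\le g$ the last assertion is Gazaki's theorem.

(2) Fix a prime $p>g$ and work in $Q=K(\widehat A)\otimes\Z_{(p)}$. Since $\Fil^{g+1}=0$, the element $\ell(a)=\sum_{i=1}^g(-1)^{i-1}([P_a]-1)^i/i$ is additive in $a$, and $[P_a]=\sum_{j=0}^g\ell(a)^j/j!$.

We show that $\ell$ commutes with traces. For $a\in A(L)$, the class $y=\Tr_{L/k}\ell(a)-\ell(\Tr_{L/k}a)$ lies in $\Fil^2Q$, because the norm of $P_a$ is $P_{\Tr a}$. Let $n$ be a primitive root modulo $p$. We have $\psi^n\ell(a)=\ell(na)=n\ell(a)$, so $\psi^ny=ny$ by (K3). For $2\le i\le g\le p-1$ the integer $n^i-n$ is prime to $p$. So (K2) forces $y=0$. The same holds over every finite extension of $k$.

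It follows that
\[
\ell_j:S_j(k;A)\to Q,\qquad\{a_1,\dots,a_j\}_{L/k}\mapsto\Tr_{L/k}\bigl(\ell(a_1)\cdots\ell(a_j)\bigr)
\]
respects multilinearity, symmetry and the projection formula. The product $\ell(a_1)\cdots\ell(a_j)$ is a fixed linear combination of classes $[P_{\sum m_ia_i}]$. So Weil reciprocity follows by applying $\cF$ to the rationally trivial cycles $\sum_v\ord_v(f)\Tr_{k(v)/k}[\sum m_ix_i(v)]$. With $\ell_0:\Z\to Q$ the unit, we obtain
\[
\cF=\sum_{j=0}^g\frac1{j!}\,\ell_j\Phi_j.
\]
Thus $\cF\otimes\Z_{(p)}$ kills $F^{g+1}$. This map is injective, so $F^{g+1}\otimes\Z_{(p)}=0$ for all $p>g$. The direct sum decomposition now follows, since the map is bijective on graded quotients by Gazaki's theorem.
\end{proof}

\section{The Generic Case}

In this section we prove Theorem \ref{Sharp}(3). Following Mumford \cite{Mum}, we let zero-cycles act on holomorphic forms.

Let $\Sigma_r$ act on $r$-th tensor powers by permutation of the factors, twisted by the sign. We use integral Schur--Weyl duality \cite[Section 4]{DP}. It says that the image $B$ of $\Z[\Sigma_r]$ in $\End((\Z^g)^{\otimes r})$ is saturated. It also says that the kernel is zero for $r\le g$, and is the two-sided ideal generated by $\sum_{\sigma\in\Sigma_{g+1}}\sigma$ for $r>g$. Hence the augmentation induces a ring homomorphism
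\[
\epsilon:B\to\Z/m,\qquad m=\min(r,g+1)!.
\]

\begin{prop}
Let $J$ be the Jacobian of a very general complex curve of genus $g$. Put $Y=J^r$, $k=\C(Y)$ and $A=J_k$. Then there is a surjection $S_r(k;A)\to\Z/m$ which vanishes on the image of $\Phi_r$.
\end{prop}
\begin{proof}
Put $H=H^1(J,\Z)$ and $V=H^0(J,\Omega^1)$. Given a symbol $\{a_1,\dots,a_r\}_{L/k}$, choose a smooth projective model $Y'$ of $L$ with morphisms $\pi:Y'\to Y$ and $a_i:Y'\to J$. Define $\varphi\in\End(H^{\otimes r})$ by sending $\alpha_1\otimes\dots\otimes\alpha_r$ to the K\"unneth component in $H^{\otimes r}\subset H^r(Y,\Z)$ of
\[
\pi_*(a_1^*\alpha_1\cup\dots\cup a_r^*\alpha_r).
\]
This is a morphism of Hodge structures. Its restriction $\rho$ to $V^{\otimes r}$ is computed from the form $\Tr_{L/k}(a_1^*\alpha_1\wedge\dots\wedge a_r^*\alpha_r)$. This expression is multilinear in the $a_i$ and satisfies the projection formula. A Weil reciprocity relation is a rationally trivial zero-cycle on $A^r$. Its closure in $Y\times J^r$ is equivalent to a cycle which does not dominate $Y$, and so acts as zero on holomorphic forms. We get a homomorphism $\rho:K_r(k;A)\to\End(V^{\otimes r})$.

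We claim that $\rho$ takes values in $B$. The Hodge group of $J$ is $\mathrm{Sp}(H)$. By classical invariant theory, $\varphi$ is the sum of an element $u\in\Q[\Sigma_r]$ and of maps which contract two of the input factors with the symplectic form. So $\varphi=u$ on $\Lambda^{\otimes r}$ for every Lagrangian subspace $\Lambda$. Taking $\Lambda$ to be spanned by half of a symplectic basis of $H$, we see that $u$ preserves $(\Z^g)^{\otimes r}$. By saturation it defines an element of $B$. Taking $\Lambda=V$ proves the claim.

Permuting the entries of a symbol multiplies $\rho$ on the right by an element of $\Sigma_r$. So $\epsilon\rho$ factors through $S_r(k;A)$. It is onto, because $\rho$ is the identity for the symbol formed by the $r$ projections $Y\to J$. Finally, $\rho(\{a,\dots,a\}_{L/k})$ factors through $\bigwedge^rV$. If $r>g$ it is zero. If $r\le g$ it is a right invariant element of $B=\Z[\Sigma_r]$, so its augmentation is divisible by $r!$.
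\end{proof}

The cokernel of \eqref{gaz} for $A$ is killed by $m$, by \eqref{rfac} and Theorem \ref{B}(1). Hence its exponent is exactly $m$.

\section{The Local Case}

We prove the remaining parts of Theorem \ref{Sharp} by degeneration. Special fibres are a standard means of detecting zero-cycles (see for instance \cite{EW}), and we need only the following elementary statement. Over a global field we apply it after completing at a finite place.

\begin{lem}\label{sp}
Let $\mathcal Y$ be a proper scheme over the ring of integers of a nonarchimedean local field $k$. Let $V$ be an open subset of the special fibre, such that all closed points outside $V$ have degree divisible by $N$. Let $\phi$ be a locally constant function from $V$ to a $\Z/N$-module, extended by zero. Then summing $\phi$ over the reductions of the geometric points of a zero-cycle defines a homomorphism on $CH_0(\mathcal Y_k)$.
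\end{lem}
\begin{proof}
Specialization preserves rational equivalence \cite[Section 20.3]{Ful}. So it suffices to consider a principal divisor on an integral curve $T$ in the special fibre. The function $\phi$ is constant on $T\cap V$. The divisor has degree zero, so its part in $V$ has degree divisible by $N$.
\end{proof}

\subsection{The cokernel of $\Phi_r$}\label{banana}
Let $k$ be a global or nonarchimedean local field. Let $\cO\subset k$ be the valuation ring of a finite place, with uniformizer $\pi$. Choose a monic $f\in\cO[x]$ of prime degree $p$ with irreducible reduction. Let $\mathcal C$ be the double cover of $\mathbb P^1_\cO$ given by
\[
y(y-f(x))=\pi,
\]
with coordinates $1/x$ and $y/x^p$ at infinity. There it is \'etale, with two sections $\infty_0,\infty_1$ on which $y/x^p$ equals $0$ and $1$.

The generic fibre $C$ is smooth. Indeed, a singular point would satisfy $f'(x)=0$, $f(x)=2y$ and $y^2=-\pi$, and would give a multiple root of $f$ modulo $\pi$. The direct image of $\cO_C$ on $\mathbb P^1$ is $\cO\oplus\cO(-p)$, so $C$ is geometrically connected of genus $p-1$. The divisor of $y$ is $p(\infty_0-\infty_1)$. The special fibre consists of two projective lines meeting in a single closed point of degree $p$. Its smooth locus is a disjoint union $V_0\amalg V_1$, where $\infty_i$ reduces into $V_i$.

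\begin{proof}[Proof of Theorem \ref{Sharp}(2)]
Let $J$ be the Jacobian of $C$. Exterior product of divisor classes defines a homomorphism $K_r(k;J)\to CH_0(C^r)$, as in \cite{RS}. It respects the projection formula because the trace on $J$ is the push-forward of divisors. It respects Weil reciprocity because it is induced by a correspondence from $J^r$ to $C^r$. Apply Lemma \ref{sp} to $\mathcal C^r$, with $N=p$, $V=(V_0\amalg V_1)^r$ and $\phi$ the characteristic function of $V_0^r$. We obtain maps
\[
\theta_r:S_r(k;J)\to\Z/p\qquad(r\ge1).
\]
Let $a\in J(L)$ be represented by a divisor $D$ on $C_L$. Let $d_\sigma\in\Z$ be the degree of the part of $\sigma D$ which reduces into $V_0$. Then
\[
\theta_r(\{a,\dots,a\}_{L/k})=\sum_\sigma d_\sigma^{\,r}.
\]
Taking $a=\infty_0-\infty_1$ shows that $\theta_r$ is onto. For $r\ge p$, Fermat's little theorem gives $\theta_r\Phi_r=\theta_{r-p+1}\Phi_{r-p+1}$, and this vanishes on $F^r$. This settles the case $g=p-1$. For larger $g$, multiply $J$ by elliptic curves and use functoriality.
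\end{proof}

\subsection{The intersection of the $F^r$}
\begin{proof}[Proof of Theorem \ref{Sharp}(4)]
We begin with the second assertion. By functoriality it suffices to treat $g=2$. Choose a separable quadratic extension $L/k$ which is inert at our place. Form $\mathcal C$ over $L$ with $p=2$. Its generic fibre is an elliptic curve $E$ with origin $\infty_0$, and $a=\infty_1$ has order two. Let $A$ be the Weil restriction of $E$ to $k$, so that $a\in A(k)$.

The Weil restriction of $\mathcal C$ is a proper model of $A$. Let $\F_q$ be the residue field of $k$. The $\F_{q^n}$-points of its special fibre are the points of $\mathcal C$ over $\F_{q^n}\otimes_{\F_q}\F_{q^2}$. The singular point of the special fibre of $\mathcal C$ has residue field $\F_{q^4}$, so they can meet it only if $4\mid n$. Apply Lemma \ref{sp} with $N=4$, with $V$ the Weil restriction of $V_0\amalg V_1$, and with $\phi$ the characteristic function of the Weil restriction of $V_1$. The resulting map $CH_0(A)\to\Z/4$ sends $[a]-[0]$ to $1$. So $z=2([a]-[0])$ is nonzero. But $\deg z=0$, and $\Phi_j(z)=\{2a,a,\dots,a\}_{k/k}=0$ for all $j\ge1$.

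For the first assertion put $m=2\cdot g!$ and $k=\C((t_1))\cdots((t_g))$. Let $E_i$ be the base change to $k$ of the Tate curve over $\C((t_i))$ with parameter $t_i^m$. Let $a_i\in E_i(k)$ be the class of $t_i$, a point of order $m$. On $A=\prod E_i$ consider $z=\prod_i([a_i]-1)$. It is the exterior product of the divisor classes $[a_i]-[0]$, so $mz=0$.

The $m$-th power map from the Tate curve with parameter $t_i$ to $E_i$ is a $\mu_m$-torsor. Its class $\alpha_i\in H^1(E_i,\mu_m)$ is trivial at $0$ and equals the Kummer class $(t_i)$ at $a_i$. Pairing $z$ with $\alpha_1\cup\dots\cup\alpha_g$ gives $(t_1)\cup\dots\cup(t_g)\in H^g(k,\mu_m^{\otimes g})$. This class has order $m$, as one sees by taking residues. So $2z$ has order $g!$.

By \eqref{rfac}, $\Phi_j(2z)=0$ for $j<g$, and $\Phi_g(2z)=m\{a_1,\dots,a_g\}_{k/k}=0$. For $j>g$, the element $\Phi_j(z)$ is a combination of symbols with entries among $a_1,\dots,a_g$. Each has a repeated entry. Since $2S_2(k;E_i)=0$ by Theorem \ref{B}(1), we get $\Phi_j(2z)=0$.
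\end{proof}

\begin{rem}
In the last example $G^{g+1}=0$, while $F^{g+1}$ has $3$-torsion if $g\ge3$. So the comparison of the two filtrations for products of elliptic curves, stated over $\Z[\frac12]$ in the arXiv version of \cite[Theorem 1.3]{G2}, requires more primes to be inverted over a general field.
\end{rem}

\subsection{The kernel of $\Theta_r$}
Let $k$ be a finite extension of $\Q_\ell$, with uniformizer $\pi$. We realize on an abelian variety a classical relation in the group ring of $(\Z/p)^2$.

\begin{prop}\label{real}
For every prime $p$ and every $r\ge1$ there are an abelian variety $A/k$, points $a,b\in A(k)$ of order $p$, and a homomorphism $\theta:U_r(k;A)\to\F_p[\alpha,\beta]$ with $\theta(X_a^iX_b^{r-i})=\alpha^i\beta^{r-i}$.
\end{prop}
\begin{proof}
\underline{Step 1:} We construct $A$. Let $N>r$ be a power of $p$, and put $n=2pN$. Let $L/k$ be the unramified extension with group $\Z/N$, and let $H\subset\Z/N$ be the subgroup of order $p$. Let $E$ be the Tate curve with parameter $\pi^n$. The valuation gives a Galois invariant homomorphism $\val:E(\kb)\to\mathbb R/n\Z$. The minimal regular model $\mathcal E$ has a split $n$-gon as special fibre. A point has valuation in $[j,j+1]$ exactly when it reduces into the open set formed by the smooth loci of the components $j$ and $j+1$ and the node between them.

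Let $B$ be the kernel of the map $E\times\operatorname{Res}_{L/k}E_L\to E$ given by $(t,x)\mapsto pt-\Tr x$. Thus
\[
B(\kb)=\Bigl\{(t,(x_i)_{i\in\Z/N}):pt=\sum x_i\Bigr\},
\]
and $B_{\kb}\simeq E_{\kb}^N$. The Galois group acts on the valuations of the $x_i$ by translating the indices. Let $\mathcal B$ be the closure of $B$ in the product of $\mathcal E$ and the corresponding Weil restriction of $\mathcal E$. Put $A=B^2$.

\underline{Step 2:} We define a function $\chi$ on $A(\kb)$. A \emph{box} is a product $I\times\prod_iI_i$ of intervals of the form $[j,j+1]\subset\mathbb R/n\Z$, where $I_i$ depends only on the coset $i+H$. Suppose that the valuation of a point of $B(\kb)$ lies in a box. For each coset $c$ of $H$, let $\overline x_c$ be the average of the $\val(x_i)$ with $i\in c$, computed in their common interval. It does not depend on the box. Put
\[
\chi=\val(t)-\sum_c\overline x_c.
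\]
Then $p\chi=0$, so $\chi\in2N\Z/n\Z\simeq\F_p$. On a given box this expression varies by at most $1+N/p<2N$. So $\chi$ is constant on the points of $B(\kb)$ in that box.

The boxes correspond to open subsets of the geometric special fibre of $\mathcal B$. Let $V$ be their union. By flatness every geometric closed point of the special fibre lifts to $B(\kb)$. So $\chi$ comes from a locally constant function on $V$. Both $V$ and this function are Galois invariant, and we extend $\chi$ by zero.

Call a subgroup of the Galois group \emph{large} if its image in $\Z/N$ is nontrivial, and hence contains $H$. We note two facts.
\begin{enumerate}
\item[(a)] A geometric point of the special fibre which is fixed by a large subgroup lies in $V$.
\item[(b)] On the group of points with $H$-invariant valuation, $\chi$ is additive.
\end{enumerate}
Applying $\chi$ to both factors gives $\chi:A(\kb)\to\F_p\alpha\oplus\F_p\beta$. The point of $B(k)$ with $t=\pi^{2N}$ and $x=0$ has order $p$, and $\chi$ takes the value $1$ on it. Let $a,b$ be its two images in $A$. Let $\theta:R\to\F_p[\alpha,\beta]$ be the Galois invariant ring homomorphism $X_y\mapsto\chi(y)$. We must show that it kills (U1) and (U2) in degree $r$.

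\underline{Step 3:} The relations (U2) come from rationally trivial zero-cycles on $A^r/\Sigma_r$. Apply Lemma \ref{sp} modulo $p$ to $(\mathcal B^2)^r/\Sigma_r$, with the open set $(V^2)^r/\Sigma_r$ and the function $\prod_{i=1}^r\chi(y_i)$. To check the hypothesis, take a closed point of the special fibre of degree prime to $p$. It gives an unordered $r$-tuple which is stable under a group surjecting onto $\Z/N$. Since $r<N$, each entry has a large stabilizer, and so lies in $V^2$ by (a).

\underline{Step 4:} Let $\Pi$ be a pro-$p$ Sylow subgroup of $\Aut(\kb/k)$. It surjects onto $\Z/N$. We claim that
\begin{equation}\label{lin}
\theta(m)=\chi(s(m))\quad\text{if $m\in R_1$ is fixed by a large open subgroup $\Pi'\subset\Pi$.}
\end{equation}
By (b) we may assume that $m$ is the sum of one $\Pi'$-orbit of variables. The case of a fixed variable is clear. Otherwise $\theta(m)=0$, and $s(m)=\sum_{\gamma\in\Pi'/\Pi''}\gamma y$, where $\Pi''$ is a normal subgroup of index $p$ and $y$ is fixed by $\Pi''$. If $\Pi''$ is large, then (b) gives $\chi(s(m))=p\chi(y)=0$. If it is not, then $\Pi'/\Pi''\simeq H$. Writing $(t,(x_i))$ for either component of $y$, the corresponding component of $\chi(s(m))$ is then $p\val(t)-\sum_i\val(x_i)=0$. This proves \eqref{lin}.

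Now take $u,u',\xi$ as in (U1), and split $\xi$ into $\Pi$-orbits of monomials. Nontrivial orbits contribute zero to both $\theta u(\xi)$ and $\theta u'(\xi)$. In a monomial fixed by $\Pi$, each variable $X_y$ has a stabilizer of index at most $r<N$, which is therefore large. By \eqref{lin}, $\theta u(X_y)=\theta u'(X_y)$. Hence $\theta u(\xi)=\theta u'(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}(1)]
Let $r\ge p+1$ and take $A,a,b$ as in Proposition \ref{real}. The element
\[
\xi=X_a^{r-p-1}(X_a^pX_b-X_aX_b^p)\in U_r(k;A)
\]
is killed by $p$, and $\theta(\xi)\ne0$. Put $x=[a]-1$ and $y=[b]-1$. The equation $(1+x)^p=1$ reads $x^p=-px\,e(x)$ for a polynomial $e\in\Z[T]$ with $e(0)=1$. The same equation holds for $y$. Therefore
\[
x^py\,e(y)=-p\,xy\,e(x)e(y)=xy^p\,e(x).
\]
So $x^py-xy^p$ is a combination of monomials of degree at least $p+2$ in $x$ and $y$. Hence $w\xi\in\Gamma^{r+1}$, and $\Theta_r(\xi)=0$.
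\end{proof}

\begin{thebibliography}{99}
\bibitem{Beau} A. Beauville, \emph{Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Lecture Notes in Math. 1016, Springer, 1983, 238--260.
\bibitem{Bl} S. Bloch, \emph{Some elementary theorems about algebraic cycles on abelian varieties}, Invent. Math. 37 (1976), 215--228.
\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.
\bibitem{EW} H. Esnault and O. Wittenberg, \emph{On the cycle class map for zero-cycles over local fields}, with an appendix by S. Bloch, arXiv:1305.1182.
\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{FL} W. Fulton and S. Lang, \emph{Riemann--Roch algebra}, Springer, 1985.
\bibitem{G1} E. Gazaki, \emph{On a filtration of $CH_0$ for an abelian variety}, Compos. Math. 151 (2015), 435--460; arXiv:1305.6284.
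\bibitem{G2} E. Gazaki, \emph{Filtrations of the Chow group of zero-cycles on abelian varieties and behavior under isogeny}, arXiv:2210.14372.
\bibitem{H} J. Hasan, H. Hassan, M. Lin, M. Manivel, L. McBeath and B. Moonen, \emph{Integral aspects of Fourier duality for abelian varieties}, arXiv:2407.06184.
\bibitem{Kak} B. Kakinoki, \emph{A filtration on the higher Chow group of zero cycles on an abelian variety}, arXiv:1901.04590.
\bibitem{MP} B. Moonen and A. Polishchuk, \emph{Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves. II}, arXiv:0805.3621.
\bibitem{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\widehat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
\bibitem{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1968), 195--204.
\bibitem{Pas} I. B. S. Passi, \emph{Group rings and their augmentation ideals}, Lecture Notes in Math. 715, Springer, 1979.
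\bibitem{RS} W. Raskind and M. Spiess, \emph{Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields}, Compositio Math. 121 (2000), 1--33.
\bibitem{Som} M. Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian varieties}, $K$-Theory 4 (1990), 105--119.
\bibitem{Tam} D. Tambara, \emph{On multiplicative transfer}, Comm. Algebra 21 (1993), 1393--1420.
\end{thebibliography}

\end{document}
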